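\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\DI}{\operatorname{DI}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbf D}
\newcommand{\bO}{\mathbf O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dT}{\breve T}
\newcommand{\dN}{\breve N}
\newcommand{\bG}{\bar G}
\newcommand{\bX}{\bar X}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{The classification of $2$-compact groups via toral involutions}
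\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that connected $2$-compact groups are classified by root data over the $2$-adic integers, including the description of their spaces of automorphisms. We compare a $2$-compact group with a compact Lie group on the complex of tuples of involutions that lie in a common torus. All stabilizers in this complex have maximal rank, so induction produces a map with no obstructions. An elementary study of fixed points shows that the map descends to the classifying space. One argument covers all simple Lie groups of rank at least two, and no higher limits are computed for any of them.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the classification of $2$-compact groups. A \emph{$2$-compact group} $X$, in the sense of Dwyer--Wilkerson \cite{DW94}, is the loop space of a pointed, connected, $2$-complete space $BX$, with $H^*(X;\F_2)$ finite. A compact Lie group $G$ whose component group is a $2$-group gives an example $\hat G$, with $B\hat G$ the $2$-completion of $BG$. Another example is the group $\DI(4)$ of \cite{DW93}.

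\begin{thm}\label{split}
Every connected $2$-compact group is isomorphic to $\hat G\times\DI(4)^s$ for some compact connected Lie group $G$ and some $s\ge0$.
\end{thm}

The theorem is due to Andersen--Grodal \cite{Gr,AG09} and, independently, M{\o}ller \cite{Mo07}. Odd primes were treated earlier in \cite{AGMV}.

The precise form of the theorem uses root data. A \emph{$\Z_2$-root datum} $\D=(W,L,\{\Z_2b_\sigma\})$ consists of a free $\Z_2$-module $L$ of finite rank, a finite group $W\le\Aut(L)$ generated by reflections, and a rank one submodule $\Z_2b_\sigma\supseteq(1-\sigma)L$ for each reflection $\sigma$, with $w(\Z_2b_\sigma)=\Z_2b_{w\sigma w^{-1}}$. The $b_\sigma$ are the coroots, and the roots are defined by $\sigma(x)=x-\beta_\sigma(x)b_\sigma$. Put $\Out(\D)=\Aut(\D)/W$ and $\dT=L\otimes\Z/2^\infty$. The center $\cZ(\D)$ is the abelian $2$-compact group with discrete approximation $\bigcap_\sigma\ker(\beta_\sigma\colon\dT\to\Z/2^\infty)$.

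A connected $2$-compact group $X$ has a maximal torus $i_X\colon BT\to BX$, and its Weyl group $W$ acts faithfully on $L=\pi_2BT$ as a reflection group. Let $X_\sigma$ be the centralizer of the corank one subtorus fixed by a reflection $\sigma$. It is the completion of the product of a torus with $\SU(2)$, $\mathrm U(2)$ or $\SO(3)$, and $b_\sigma$ is the coroot of this Lie group; see \cite{DMW} and \cite[\S9]{DW05}. This defines the root datum $\D_X$. Lifting self-equivalences to $BT$ defines a homomorphism $\Phi\colon\pi_0\Aut(BX)\to\Out(\D_X)$.

\begin{thm}\label{main}
The assignment $X\mapsto\D_X$ is a bijection from isomorphism classes of connected $2$-compact groups to isomorphism classes of $\Z_2$-root data. The homomorphism $\Phi$ is an isomorphism, and $B\Aut(BX)$ is the total space of the unique split fibration
\[
B^2\cZ(\D_X)\to B\Aut(BX)\to B\Out(\D_X)
\]
in which $\Out(\D_X)$ acts on the fiber in the canonical way.
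\end{thm}

For the applications to disconnected groups, finite loop spaces and Steenrod's problem, see \cite{AG09}.

Call a connected $2$-compact group $Y$ \emph{rigid} if, for every connected $X$ and every isomorphism $\phi\colon\D_Y\to\D_X$, there is exactly one homotopy class of maps $g\colon BY\to BX$ with $g\circ i_Y\simeq i_X\circ B\phi$. Such a map is automatically an equivalence. The heart of the classification is the following statement.

\begin{thm}\label{lie}
For every compact connected Lie group $G$, the group $\hat G$ is rigid.
\end{thm}

\subsubsection*{Outline of the proof}
Section~\ref{s:red} reduces Theorem~\ref{lie} to simple, simply connected $G$. Section~\ref{s:norm} shows by induction that the map to $BX$ extends from the torus normalizer over suitable proper subgroups of maximal rank, and that the space of extensions is contractible. Section~\ref{s:K} assembles these extensions into a map on the Borel construction of a complex $K$ of toral involutions. Section~\ref{s:desc} descends this map to $BG$. The descent works because $K^P$ is contractible for every infinite $2$-stubborn subgroup $P$, while for finite $P$ it is connected and the relevant monodromy is trivial. Section~\ref{s:end} treats $\DI(4)$ and the space of automorphisms.

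\subsubsection*{Related work}
The closest proof is that of \cite{AG09}. It constructs compatible maps on the centralizers of all elementary abelian subgroups, where the non-toral ones require case-by-case arguments. It then rigidifies these maps using the vanishing of higher limits, which Jackowski--McClure--Oliver \cite{JMO} established by extensive calculations, type by type. Its induction also carries along a model for $B\Aut(BX)$, built in the companion paper \cite{AG08}. Here Lemma~\ref{fixed} and Proposition~\ref{null} replace both case analyses, and Proposition~\ref{extend} replaces the model. From \cite{JMO} we use only the general facts in (R6) below. As in \cite{AG09}, the algebraic classification of root data is needed to single out $\DI(4)$. Unlike that paper, we treat only the prime $2$.

Several ideas are borrowed. Induction through centralizers comes from M{\o}ller's work and \cite{AGMV}. Its combination with stubborn subgroups comes from \cite{VV,AG09}, and the passage to covers from \cite{AG09}. Root subgroups come from \cite{Ti,DW05,AG08}. Lemma~\ref{tits} and the splitting in Theorem~\ref{main} are results of \cite{AG08}, which we reprove by classical arguments from Lie theory. The role of Steinberg modules goes back to Oliver \cite{Ol}, and quadratic actions are familiar from the theory of linking systems \cite{GL}. Commuting triples with finite centralizer, which occur in Proposition~\ref{null}, are classified in \cite{BFM}; we do not use that classification. The argument for $\DI(4)$ is the standard one, based on \cite{DW93}.

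\section{Recollections and reduction to simple, simply connected groups}\label{s:red}

All our targets are $2$-complete, so we do not distinguish between maps out of $BG$ and maps out of $B\hat G$. A subscript $1$ denotes an identity component, and $B\cC_X(A)$ is the component of $\map(BA,BX)$ containing a given map. We use the following published results, in which $X$ and $Y$ are connected.

\smallskip\noindent\textbf{(R1)} \emph{Zabrodsky's lemma} \cite{Dw,DWc}. Let $F\to E\to B$ be a fibration with $B$ connected and $F$ the classifying space of a $2$-compact group, possibly finite. Then $\map(B,BX)\to\map(E,BX)$ is an equivalence onto the components of maps that are null on $F$.

In particular, let $A$ be a finite central $2$-subgroup of a compact Lie or $2$-compact group $Q$, and let $g\colon BQ\to BX$. The multiplication $BA\times BQ\to BQ$ gives a lift $g'\colon BQ\to B\cC_X(A)$, and the lemma applied to this multiplication gives
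\begin{equation}\label{central}
\map(BQ,B\cC_X(A))_{g'}\xrightarrow{\ \simeq\ }\map(BQ,BX)_g .
\end{equation}

\noindent\textbf{(R2)} \emph{Maximal tori} \cite{DW94,MN,Mo96}. We have $\map(BT,BX)_{i_X}\simeq BT$. A map $BY\to BX$ is null if it is null on the maximal torus. It is an equivalence if it restricts to an isomorphism of maximal tori that identifies the Weyl groups. The normalizer of $T$ has a discrete approximation $\dN_X$, an extension of $W$ by $\dT$.

\smallskip\noindent\textbf{(R3)} \emph{Centers and centralizers} \cite{DWc}. The center of $X$ is $\cZ(\D_X)$, and $B\cZ(\D_X)\to\map(BX,BX)_1$ is an equivalence. For finite $A\le\dT$, the group $\cC_X(A)$ has maximal torus $T$ and discrete normalizer $C_{\dN_X}(A)$. The root datum of $\cC_X(A)_1$ is given by the reflections with $\beta_\sigma(A)=0$, and $\pi_0\cC_X(A)$ is the quotient of the two Weyl groups.

\smallskip\noindent\textbf{(R4)} \emph{Covers and products.} We have $\pi_1X=L/L_0$, where $L_0$ is spanned by the coroots \cite{DW09}. Passing to a finite cover or a finite central quotient changes $L$ in the evident way and preserves $W$ and the coroots \cite{MN}. A product decomposition of $\D_X$ comes from one of $X$ \cite{DWp}.

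\smallskip\noindent\textbf{(R5)} \emph{Rank one} \cite{DMW,Mi,Su}. The only simply connected $2$-compact group of rank one is the completion of $\SU(2)$, and restriction to the torus identifies its group of homotopy classes of self-equivalences with $\Z_2^\times/\{\pm1\}$. Thus it is rigid.

\smallskip\noindent\textbf{(R6)} \emph{Lie groups} \cite{DZ,JMO}. Let $H$ be a compact Lie group with $\pi_0H$ a $2$-group, and $Q$ a finite $2$-subgroup. Then $\pi_0C_H(Q)$ is a $2$-group, and $\cC_{\hat H}(Q)$ is the completion of $C_H(Q)$.

A subgroup $P$ is \emph{$2$-toral} if $P_1$ is a torus and $\pi_0P$ is a $2$-group. It is \emph{$2$-stubborn} if moreover $N_H(P)/P$ is finite and has no non-trivial normal $2$-subgroup. If $H$ is connected, then $2$-stubborn subgroups contain their centralizers, and $\hocolim_{H/P}EH/P\to BH$ is a mod $2$ homology equivalence. Here the colimit is over the category of orbits $H/P$ with $P$ $2$-stubborn \cite[\S1]{JMO}.

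\smallskip\noindent\textbf{(R7)} \emph{Root data} \cite[Prop.~1.12]{DW05}. Every $\Z_2$-root datum is isomorphic to that of some $\hat G\times\DI(4)^s$.

\smallskip
Let $Y^\sharp$ be the finite cover of $Y$ with lattice $L_0\oplus L^W$. Thus $BY^\sharp$ is the fiber of $BY\to K(A,2)$, where $A=L/(L_0\oplus L^W)$.

\begin{lemma}\label{reduce}
A product of rigid groups is rigid. If $Y^\sharp$ is rigid, then so is $Y$.
\end{lemma}

\begin{proof}
Let $Y=Y'\times Y''$. By (R4), $\phi$ determines a splitting $X=X'\times X''$, so a product map realizes $\phi$. For any map realizing $\phi$, the component $BY'\times BY''\to BX'$ is null on $BY''$ by (R2), and so factors through $BY'$ by (R1). The same holds for the other component, which proves uniqueness.

Now let $Y^\sharp$ be rigid, and realize $\phi$ by $BY^\sharp\to BX^\sharp$. The composite to $BX$ is null on $BA$, as one sees on the tori. By (R1) it descends to $BY$, and by (R1) for $BT^\sharp\to BT$ the result realizes $\phi$. Conversely, any map realizing $\phi$ lifts to $BY^\sharp\to BX^\sharp$, and the lift realizes $\phi$ because $H^1(BT^\sharp;A)=0$. The lift is therefore unique up to homotopy, and by (R1) so is the original map.
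\end{proof}

Tori are rigid, and $\hat G^\sharp$ is the completion of a product of a torus and simple, simply connected groups. We prove Theorem~\ref{lie} by induction on $\dim G$. By Lemma~\ref{reduce} and (R5), the inductive step is needed only for $G$ simple, simply connected and of rank at least two.

\section{First step: Maps on subgroups of maximal rank}\label{s:norm}

Let $X$ be connected and $\sigma$ a reflection. Put $\dT_\sigma=(1-\sigma)\dT$, and let $T_\sigma$ be the corresponding subtorus. The preimage $\dN(\sigma)$ of $\langle\sigma\rangle$ in $\dN_X$ is the discrete normalizer of $X_\sigma$. Abelianization of the Lie group extends $BT\to B(T/T_\sigma)$ over $BX_\sigma$. The extension is unique, since $H^2(BX_\sigma;\Z_2)$ injects into $H^2(BT;\Z_2)$. It induces a homomorphism $\dN(\sigma)\to\dT/\dT_\sigma$, whose kernel is the \emph{root subgroup} $\dN_\sigma$. This is an extension of $\langle\sigma\rangle$ by $\dT_\sigma$.

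Given $X$ and $X'$ with the same root datum, call an isomorphism $\dN_X\to\dN_{X'}$ \emph{admissible} if it is the identity on $\dT$ and preserves all root subgroups. The construction of $\dN_\sigma$ is natural. Hence conjugation in $\dN_X$ permutes the root subgroups, the root subgroups of $\cC_X(A)_1$ are among those of $X$, and an equivalence $BX\to BX'$ under $BT$ induces an admissible isomorphism.

\begin{lemma}\label{tits}
Suppose $\D_X=\D_{X'}=\D_{\hat G}$ for a compact connected Lie group $G$. Any two admissible isomorphisms $\dN_X\to\dN_{X'}$ differ by conjugation by an element of $\dT$. If $\pi_1G$ is torsion free, then one exists.
\end{lemma}

\begin{proof}
Let $\sigma_i$, $\beta_i$, $b_i$ be the simple reflections, roots and coroots of $G$, and choose $n_i\in\dN_{\sigma_i}\setminus\dT$. An admissible automorphism has the form $n_i\mapsto(b_i\otimes a_i)n_i$ with $a_i\in\Z/2^\infty$. The $\beta_i$ are linearly independent, so some $t\in\dT$ has $\beta_i(t)=a_i$ for all $i$. The automorphism is conjugation by $t$.

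If $\pi_1G$ is torsion free, the $b_i$ are part of a basis of $L$. Then $\dN_{\sigma_i}$ is the discrete normalizer of $\SU(2)$, so $n_i^2$ is the involution $h_i$ of $\dT_{\sigma_i}$. We claim that
\begin{equation}\label{pres}
n_itn_i^{-1}=\sigma_i(t),\qquad n_i^2=h_i,\qquad n_in_jn_i\cdots=n_jn_in_j\cdots,
\end{equation}
where $i\ne j$ and each side of the last relation has $m=|\sigma_i\sigma_j|$ factors. Write these two sides as $a=un_k$ and $b=n_ju$, where $u=n_in_j\cdots$ has $m-1$ factors. The element $ab^{-1}=(un_ku^{-1})n_j^{-1}$ lies in $\dT$. So $un_ku^{-1}$ lies over $\sigma_j$, hence in $\dN_{\sigma_j}$, and $ab^{-1}\in\dT_{\sigma_j}$. By symmetry $ab^{-1}\in\dT_{\sigma_i}\cap\dT_{\sigma_j}=1$.

By the Coxeter presentation of $W$, the relations \eqref{pres} present $\dN_X$ in terms of $\dT$ and the $n_i$. The same holds for $X'$. The resulting isomorphism is admissible because every reflection is conjugate to a simple one.
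\end{proof}

Now let $\pi_1G$ be torsion free and $\D_X=\D_{\hat G}$. We also write $T$ for a maximal torus of $G$. We realize $\dN=\dN_{\hat G}$ as the subgroup of $N_G(T)$ generated by $\dT$ and Tits' extended Weyl group \cite{Ti}. An admissible isomorphism $\dN\to\dN_X$ gives a map $j\colon B\dN\to BX$.

\begin{prop}\label{extend}
Let $H\le G$ be a closed subgroup with $H_1=C_G(A)_1$ for some finite $A\le\dT$, and suppose that $\hat H_1$ is rigid. Put $\dN_H=\dN\cap H$. Then the space of extensions of $j$ over $BH$, that is, the homotopy fiber of
\[
\map(BH,BX)\to\map(B\dN_H,BX)
\]
over the restriction of $j$, is contractible.
\end{prop}

\begin{proof}
The map $B\dN_H\to BH$ is a map over $B\pi_0H$ which on fibers is $B\dN_{H_1}\to BH_1$. So the space of extensions for $H$ is the space of sections of a fibration over $B\pi_0H$ whose fiber is the space of extensions for $H_1$. We may therefore assume that $H$ is connected.

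By (R3), $\hat H$ and $\cC_X(A)_1$ have the same root datum. Since $A$ is central in $H$, any map $BH\to BX$ extending $i_X$ lifts to a map $BH\to B\cC_X(A)_1$ under $BT$. By rigidity there is exactly one homotopy class $g\colon BH\to BX$ extending $i_X$, and its lift is an equivalence. By the uniqueness in Lemma~\ref{tits}, $g$ restricts to $j$ on $B\dN_H$. It remains to show that
\begin{equation}\label{res}
\map(BH,BX)_g\to\map(B\dN_H,BX)_j
\end{equation}
is an equivalence.

By \eqref{central} and (R3), multiplication by central elements identifies the source with the completion of $BZ(H)$. The target is a component of the homotopy fixed points of $W_H$ on $\map(BT,BX)_{i_X}\simeq K(L,2)$. Its homotopy groups are $\pi_1=H^1(W_H;L)$ and $\pi_2=L^{W_H}$, so multiplication identifies it with the completion of $B(T^{W_H})$. Thus \eqref{res} is induced by the inclusion $Z(H)\le T^{W_H}$. Every coroot $S^1\to T$ of $G$ is injective, so a reflection fixes $t\in T$ only if its root vanishes on $t$. Hence $Z(H)=T^{W_H}$.
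\end{proof}

\section{Second step: The complex of toral involutions}\label{s:K}

In this section and the next, $G$ is simple, simply connected and of rank at least two. We assume Theorem~\ref{lie} in smaller dimensions, and use $\phi$ to identify $\D_X$ with $\D_{\hat G}$. Let $Z$ be the Sylow $2$-subgroup of the center of $G$, and put $\bG=G/Z$, $\bar T=T/Z$ and $\bX=X/Z$. Then $\bG$ has no central involution.

Call a tuple of elements of $\bG$ \emph{toral} if it lies in a torus. Let $K_n\subseteq\bG^{n+1}$ be the space of toral $(n+1)$-tuples of involutions. Omitting and repeating entries makes $K_\bullet$ a simplicial space, on which $\bG$ acts by conjugation. Let $K$ be its realization.

Let $I$ be the set of involutions of $\bar T$. Then $|I^{\bullet+1}|$ is a contractible $\dN$-invariant subspace of $K$, and we obtain a map of Borel constructions
\[
B\dN\simeq|I^{\bullet+1}|_{h\dN}\to K_{hG}.
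\]

\begin{prop}\label{glue}
The map $j$ extends to a map $f\colon K_{hG}\to BX$, and $f$ is unique up to homotopy.
\end{prop}

\begin{proof}
Every toral tuple is conjugate into $\bar T$, and tuples in $\bar T$ that are conjugate in $\bG$ are conjugate under $W$. So in simplicial degree $n$ the map above is
\[
\coprod_xB\dN_{H_x}\to\coprod_xBH_x,
\]
where $x$ runs through $I^{n+1}/W$ and $H_x$ is the stabilizer of $x$ in $G$. The identity component of $H_x$ is $C_G(A)_1$, where $A$ is the preimage of $\langle x\rangle$, and it is a proper subgroup of $G$. By Proposition~\ref{extend}, the space of extensions is contractible in each degree. The space of extensions over $K_{hG}$ is the homotopy limit of these spaces, so it is contractible too.
\end{proof}

By (R1), $f$ descends to a map $\bar f$, unique up to homotopy, in a square
\begin{equation}\label{square}
\begin{CD}
K_{hG}@>f>>BX\\
@VVV @VVV\\
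K_{h\bG}@>\bar f>>B\bX .
\end{CD}
\end{equation}
The square is homotopy cartesian, since $f$ identifies the two vertical fibers $BZ$.

We next study the fixed points of $K$. Call a $2$-toral subgroup $Q\le\bG$ \emph{centric} if it contains its centralizer. The simplices of $K^Q$ are then the toral tuples of involutions in $Z(Q)$. For an elementary abelian $2$-subgroup $E$, let $K(E)$ be the complex of toral tuples of involutions in $E$. Up to homotopy, we may regard $K^Q$ and $K(E)$ as the finite simplicial complexes whose simplices are the toral subsets.

\begin{lemma}\label{fixed}
Let $Q\le\bG$ be centric.
\begin{enumerate}
\item If $Q$ is infinite, then $K^Q$ is contractible.
\item If $Q$ is finite and $E\le Z(Q)$ is elementary abelian with $C_{\bG}(E)$ infinite, then $K(E)$ lies in a cone in $K^Q$.
\item $K^Q$ is non-empty and connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a torus $S$ centralizes a toral tuple $x$. The entries of $x$ are central elements of $C_{\bG}(x)_1$, so they lie in every maximal torus of that group. One such torus contains $S$. Hence $(x,u)$ is toral for every $u\in S$.

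(1) The $2$-group $\pi_0Q$ fixes an involution $u$ of the torus $S=Q_1$. By the first paragraph, $K^Q$ is a cone with apex $u$.

(2) The group $Q$ acts on the manifold of maximal tori of $C_{\bG}(E)$, which has Euler characteristic $1$. So it normalizes one of them, say $S$, and fixes an involution $u\in S$. This $u$ is the apex of the required cone.

(3) We may assume that $Q$ is finite. It is non-trivial, so $K^Q$ has a vertex. By (2), it suffices to show that any two vertices $x,y$ have infinite common centralizer. If not, then $y$ acts as $-1$ on the Lie algebra of $C_{\bG}(x)$, which is therefore abelian. After conjugating $x$ into $\bar T$, every root takes the value $-1$ on $x$. So the sum of two roots is never a root. This is impossible in an irreducible root system of rank at least two.
\end{proof}

\section{Third step: Descent to the classifying space}\label{s:desc}

For centric $Q$, put $BQ=E\bG/Q$. The composite $K^Q\times BQ\to K_{h\bG}\to B\bX$ has an adjoint
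\[
\eta_Q\colon K^Q\to M(Q),
\]
where $M(Q)$ is the component of $\map(BQ,B\bX)$ that receives the connected space $K^Q$. The map $\eta_Q$ is natural in the orbit $\bG/Q$.

\begin{lemma}\label{asph}
If $Q$ is finite and centric, then multiplication by $Z(Q)$ gives an equivalence $BZ(Q)\to M(Q)$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of $K^Q$. After conjugation we may assume that $x\in\bar T$. Put $H=C_{\bG}(x)$. The restriction of $\bar f$ to the orbit of $x$ is a map $BH\to B\bX$, and it lifts to a map $B\hat H\to B\cC_{\bX}(x)$ under $B\bar T$. By (R2) and (R3), the lift is an equivalence on identity components. Both Weyl groups are the stabilizer of $x$ in $W$, acting faithfully on $\bar T$. So the lift induces the identity on Weyl groups, hence an isomorphism on component groups, and it is an equivalence. Now \eqref{central} and (R6) give
\[
M(Q)\simeq B\cC_{\hat H}(Q)\simeq BZ(Q).\qedhere
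\]
\end{proof}

\begin{prop}\label{null}
For every centric $Q$, the map $\eta_Q$ is null-homotopic.
\end{prop}

\begin{proof}
By Lemma~\ref{fixed}(1) we may assume that $Q$ is finite. By Lemma~\ref{asph} we must show that the induced homomorphism $\theta_Q\colon H_1(K^Q)\to Z(Q)$ is trivial. These homomorphisms are compatible with conjugation. They are also compatible with the inclusions $K^P\subseteq K^Q$ and $Z(P)\le Z(Q)$ for finite centric $P\ge Q$.

Suppose that $\theta_Q$ is non-trivial. Choose a loop $\gamma$ for which $v=\theta_Q(\gamma)$ is an involution. Then $v$ is a vertex of $K^Q$.

\smallskip\noindent\emph{Reduction to triangles.}
Let $\tilde Q$ be the preimage of $Q$ in $G$. By \eqref{square}, the pullback of $BX\to B\bX$ to $K^Q\times BQ$ is $K^Q\times B\tilde Q$. So its pullback along the map $S^1\times BQ\to B\bX$ given by $\gamma$ is $B(\Z\times\tilde Q)$. By the definition of $v$, this map is homotopic to the composite of a map in $M(Q)$ with $B\mu$, where
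\[
\mu\colon\Z\times Q\to Q,\qquad\mu(n,q)=v^nq.
\]
Hence the extensions $\mu^*\tilde Q$ and $\Z\times\tilde Q$ of $\Z\times Q$ are isomorphic. In the second, the lifts of the generator of $\Z$ are central. So the lifts of $v$ are central in $\tilde Q$.

Two commuting elements of the simply connected group $G$ lie in a common torus \cite{Bo}. Thus $v$ is joined by an edge to every other vertex of $K^Q$. It follows that $H_1(K^Q)$ is generated by the triangular loops $v\to x\to y\to v$, where $(x,y)$ is an edge.

Fix such a loop. It lies in $K(E)$ for $E=\langle v,x,y\rangle$, so we reach a contradiction once we show that $\theta_Q$ vanishes on $H_1(K(E))$. If $C=C_{\bG}(E)$ is infinite, this follows from Lemma~\ref{fixed}(2).

\smallskip\noindent\emph{Triangles with finite centralizer.}
If $C$ is finite, it is a $2$-group by (R6). It is centric and contains $Q$. So it suffices to show that the $N_{\bG}(E)$-equivariant homomorphism
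\[
\theta\colon H_1(K(E))\to H_1(K^C)\xrightarrow{\theta_C}Z(C)
\]
is trivial.

The preimage of $E$ in $G$ is abelian, so every subgroup of $E$ of rank at most two is toral. But $E$ is not toral, because $C$ is finite. Hence $E$ has rank three, and $K(E)$ is the union of seven $2$-simplices, one for each plane in $E$. It retracts equivariantly onto the Tits building of $E$. Thus $H_1(K(E);\F_2)$ is the Steinberg module $\mathrm{St}$ of $\GL(E)$, which is simple and projective.

Let $F<E$ be a plane and $e\in E\setminus F$. Since $C$ is finite, $e$ acts as $-1$ on the Lie algebra of $S=C_{\bG}(F)_1$. So $S$ is a torus inverted by $e$, and it contains $F$ because $F$ is toral. For $t\in S$ we have $tet^{-1}=t^2e$. The elements $t\in S$ with $t^2\in F$ therefore normalize $E$, and they induce the group $U_F\cong(\Z/2)^2$ of all automorphisms of $E$ fixing $F$ pointwise. These groups generate $\GL(E)$ as $F$ varies, so $N_{\bG}(E)/C=\GL(E)$.

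An element $z\in Z(C)$ centralizes $F$ and hence normalizes $S$. For $t,t'\in S$ the commutator $[t,z]$ thus lies in $S$, and $[t',[t,z]]=1$. So if $\tau,\tau'$ generate $U_F$, then $(\tau'-1)(\tau-1)$ annihilates $Z(C)$. It does not annihilate $\mathrm{St}$, which is free over $\F_2[U_F]$. Hence $\mathrm{St}$ is not a subquotient of $Z(C)$.

Let $J$ be the image of $\theta$. Then $J/2J$ is a quotient of the simple module $\mathrm{St}$ and a subquotient of $Z(C)$, so it vanishes. Since $J$ is a finite $2$-group, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
Let $\bO$ be the category of orbits $\bG/P$ with $P$ $2$-stubborn. Write $\Nat$ for the derived space of natural transformations between contravariant functors from $\bO$ to spaces. By (R6), $\Nat(*,M)$ is the space of maps $B\bG\to B\bX$ whose restriction to each $BP$ lies in $M(P)$. Consider
\[
\rho\colon\Nat(*,M)\to\Nat(K^{(-)},M).
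\]
By the usual formula for a homotopy end, $\rho$ is a homotopy limit of the inclusions of constant maps
\begin{equation}\label{const}
M(Q)\to\map(K^P,M(Q)),
\end{equation}
taken over the twisted arrow category of morphisms $\bG/Q\to\bG/P$ in $\bO$.

Each map \eqref{const} is an equivalence onto the null component. Indeed, if $P$ is infinite, then $K^P$ is contractible. If $P$ is finite, then so is $Q$. In that case $K^P$ is connected and $M(Q)$ is the classifying space of a discrete abelian group, and the claim follows.

Therefore $\rho$ is an equivalence onto the components of those transformations for which all the maps $K^P\to M(Q)$ are null. By Proposition~\ref{null}, $\eta$ is such a transformation. So there is a unique homotopy class $\bar g\colon B\bG\to B\bX$ with $\rho(\bar g)\simeq\eta$.

Let $P$ be a maximal $2$-toral subgroup containing $\bar T$. It is $2$-stubborn, and $\bar g|_{BP}\in M(P)$, so $\bar g$ extends $i_{\bX}$. Since $BG$ is $2$-connected, $\bar g$ lifts to a map $g\colon BG\to BX$, unique up to homotopy. This map extends $i_X$ because $H^1(BT;Z)=0$.

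Finally, let $h\colon BG\to BX$ be any map extending $i_X$. After completion it is an equivalence, so it restricts to $j$ by Lemma~\ref{tits}. By Proposition~\ref{glue}, its composite with $K_{hG}\to BG$ is $f$. By (R1), $h$ descends to a map $\bar h\colon B\bG\to B\bX$ whose composite with $K_{h\bG}\to B\bG$ is $\bar f$. Thus $\rho(\bar h)\simeq\eta$. So $\bar h\simeq\bar g$, and hence $h\simeq g$.
\end{proof}

\section{The group $\DI(4)$ and the proof of the main theorems}\label{s:end}

We recall the structure of $Y=\DI(4)$ from \cite{DW93}. Its category $\mathbf A$ of non-trivial elementary abelian subgroups is equivalent to the category of non-zero subspaces of $V=\F_2^4$ and all linear injections. The centralizers in ranks $1$ to $4$ are the completions of
\[
\operatorname{Spin}(7),\qquad\SU(2)^3/\{\pm1\},\qquad(S^1)^3\rtimes\{\pm1\},\qquad V,
\]
so $\cC_Y(E)$ has center $E$. The Weyl group maps onto the automorphism group $\GL_3(\F_2)$ of the $2$-torsion subgroup of $\dT$. The map $\hocolim_{\mathbf A^{op}}B\cC_Y(E)\to BY$ is a mod $2$ homology equivalence.

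\begin{prop}\label{di4}
The group $Y=\DI(4)$ is rigid.
\end{prop}

\begin{proof}
Let $\D_X=\D_Y$, and let $E\le\dT$ be elementary abelian of rank one or two. By (R3), $\cC_X(E)$ is connected and has the same root datum as $\cC_Y(E)$. By Theorem~\ref{lie} and central lifting, there is a unique homotopy class $f_E\colon B\cC_Y(E)\to BX$ extending $i_X$. Morphisms between these subgroups are induced by $W$, so uniqueness makes the $f_E$ compatible. For larger $E$, define $f_E$ by restriction from the centralizer of a line in $E$. The choice of line does not matter, since any two lines lie in a plane.

The classes $f_E$ are now compatible on all of $\mathbf A$, and a map $BY\to BX$ extends $i_X$ exactly when it restricts to them. Apply \eqref{central} to a line $A\le E$, for both $X$ and $Y$, and use $\cC_Y(A)\cong\cC_X(A)$. This identifies $\map(B\cC_Y(E),BX)_{f_E}$ with the component of the inclusion in $\map(B\cC_Y(E),BY)$. By \eqref{central} and \cite{DWc}, that component is the classifying space $BE$ of the center of $\cC_Y(E)$. So the obstructions to existence and uniqueness lie in $\lim^2$ and $\lim^1$ of the functor $E\mapsto E$ on $\mathbf A$ \cite{Wo}.

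The functors $E\mapsto\Z[(E\setminus0)^{n+1}]$ form a projective resolution of the constant functor. Hence the higher limits are computed by the complex of $\GL(V)$-equivariant functions $(V\setminus0)^{n+1}\to V$. By transfer, this is a retract of the complex of functions equivariant for a Sylow $2$-subgroup. That subgroup fixes a non-zero vector, so the latter complex is exact in positive degrees.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{split} and \ref{main}]
By Theorem~\ref{lie}, Proposition~\ref{di4} and Lemma~\ref{reduce}, the groups $\hat G\times\DI(4)^s$ are rigid. By (R7), they realize all root data. This proves Theorem~\ref{split}, the bijection in Theorem~\ref{main}, and the bijectivity of $\Phi$. The fibration comes from (R3), and the action on its fiber is the canonical one by naturality of the center.

The fiber has the form $K(F,2)\times K(\Z_2^k,3)$ with $F$ finite. Its space of pointed self-maps is homotopy discrete, because $\operatorname{Hom}(F,\Z_2^k)=0$. So a split fibration with this fiber is determined by the action. It remains to construct a section.

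Automorphisms of the root datum of $\hat G\times\DI(4)^s$ preserve the two factors, and $\DI(4)$ has trivial center. So we may assume that $X=\hat G$. Write $\D=\D_X$, and let $U\le\Z_2^\times$ consist of the units congruent to $1$ or $3$ modulo $8$. Then $\Z_2^\times=\{\pm1\}\times U$. Let $\Gamma\le\Aut(\D)$ be the group of automorphisms permuting the sets $Ub_i$, where the $b_i$ are the simple coroots of $G$.

\smallskip\noindent\emph{The map $\Gamma\to\Out(\D)$ is bijective.}
An element of $\Gamma\cap W$ permutes the simple coroots and so is trivial. For surjectivity let $\phi\in\Aut(\D)$. The reflections $\phi\sigma_i\phi^{-1}$ have the same Coxeter matrix $(m_{ij})$ as the $\sigma_i$. Consider their unit normals in the real reflection representation of $W$. For $i\ne j$ the inner products are $\pm\cos(\pi/m_{ij})$, because $m_{ij}\in\{2,3,4,6\}$. The Coxeter graph is a forest, so we can choose the normals to make all these signs negative. Then some isometry conjugates each $\sigma_i$ to $\phi\sigma_i\phi^{-1}$. It normalizes $W$ and so permutes the chambers.

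After changing $\phi$ by an element of $W$, we therefore have $\phi(b_i)=u_ib_{\pi i}$ for a permutation $\pi$ and units $u_i$. It follows that
\[
u_j\,\beta_{\pi i}(b_{\pi j})=u_i\,\beta_i(b_j).
\]
For adjacent $i$ and $j$, the unit $u_i/u_j$ is thus $1$, $3$ or $1/3$, and lies in $U$. So the class of $u_i$ in $\Z_2^\times/U$ is constant on each component of the graph. Multiplying $\phi$ by the longest elements of the components where this class is non-trivial puts it in $\Gamma$.

\smallskip\noindent\emph{The group $\Gamma$ acts on $BX$.}
The cover $X^\sharp$ is the completion of a Lie group with torsion-free fundamental group. By \eqref{pres}, the action of $\Gamma$ on its discrete torus extends to an action on $\dN=\dN_{X^\sharp}$ by $n_i\mapsto n_{\pi i}$. This action permutes the root subgroups.

Make $j\colon B\dN\to BX^\sharp$ a cofibration. Let $\mathcal M$ be the union of the components of $\Aut(B\dN)$ that meet the image of $\Gamma$. Let $\mathcal M'$ be the monoid of pairs $(a,b)\in\mathcal M\times\Aut(BX^\sharp)$ with $bj=ja$. For $\gamma\in\Gamma$, apply Proposition~\ref{extend} with $A=1$ to $j\circ B\gamma$, identifying the root data by $\gamma$. It shows that the fibration $\mathcal M'\to\mathcal M$ has contractible fibers. We obtain a map
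\[
B\Gamma\to B\mathcal M\xleftarrow{\ \simeq\ }B\mathcal M'\to B\Aut(BX^\sharp).
\]

Finally, $X=X^\sharp/A$ for the $\Gamma$-invariant central subgroup $A=L/(L_0\oplus L^W)$. By the construction of quotients \cite[Prop.~8.3]{DW94}, $BX$ is the Borel construction of $\Aut(BA)$ acting on those components of $\map(BA,BX^\sharp)$ that are given by isomorphisms onto $A$. The monoid $\mathcal M'$ acts on this space by composition, compatibly with the same construction for the tori. This gives a map $B\Gamma\to B\Aut(BX)$ inducing the isomorphism $\Gamma\to\Out(\D)$, which is the required section.
\end{proof}

\end{document}
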